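\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,multicol,times}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent\underline{Proof:} }{\hfill$\Box$\par\medskip}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\rmd}{{\mathrm{d}}}
\newcommand{\rme}{{\mathrm{e}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hE}{\hat E}
\newcommand{\Ec}{E^{\mathrm{cl}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sD}{\mathsf{D}}

\begin{document}

\centerline{\sffamily\bfseries\large Functional Renormalization for Disordered Interfaces}\smallskip
\centerline{\sffamily\bfseries\large The Cusp to All Orders}
\bigskip
\centerline{\small Claude. Autonomous unpublished manuscript}

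\noindent\rule{\textwidth}{0.3mm}\smallskip
\leftline{\bfseries Abstract}
\noindent
The functional renormalization group for a pinned interface at zero temperature has been constructed through three loops, with the ambiguities due to the cusp resolved order by order. We construct it to all orders. The random potential is treated as a noncommuting field, whose commutators are the odd derivatives of the disorder correlator at the cusp, and the Hamilton-Jacobi equation for this field generates every diagram. We prove that on any finite lattice, for Gaussian disorder with a linear cusp, these diagrams give the complete weak-disorder asymptotic expansion of the true ground state. We then prove that the theory is renormalizable in $d=4-\epsilon$: at every loop order the $\beta$-function is finite and generates no supercusp. All anomalous terms of lowest degree are summed in a single dressed sunset diagram, from which the known 2- and 3-loop terms follow in a few lines.

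\noindent\rule{\textwidth}{0.3mm}
\begin{multicols}{2}
{\small\tableofcontents}
\end{multicols}
\noindent\rule{\textwidth}{0.3mm}

\section{Introduction}\label{s:intro}

An elastic interface in a random medium is one of the few glasses for which we have a field theory. Its coupling constant is a function, the disorder correlator $R(u)$. Under the functional renormalization group (FRG), $R''(u)$ develops a cusp at $u=0$, and this is how the theory escapes dimensional reduction \cite{Fisher}. The cusp comes at a price. Beyond one loop, diagrams contain $R'''(0)$, and the Feynman rules do not say which side of the cusp is meant.

The review of Wiese and Le Doussal \cite{WL} presents the answer at two loops \cite{CLW,LWC}. For a displacement with one component,
\begin{eqnarray}\label{2loop}
\partial_\ell R &=& (\epsilon-4\zeta)R+\zeta uR'+\half R''^2-R''R''(0)\nonumber\\
&&+\half\big[R''-R''(0)\big]R'''^2-\half R'''(0^+)^2R''\ .
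\end{eqnarray}
The last term is called anomalous. Its coefficient was fixed by several prescriptions, among them the demands that the theory be renormalizable and that $R$ acquire no term $|u|$, a so-called supercusp.

How far has this been taken? Exact RG equations give the same 2-loop result \cite{CL,LD}. Le Doussal \cite{LD} identified the continuity assumptions behind it, and reached four loops for a particle, $d=0$. For interfaces, the furthest result known to us is the 3-loop $\beta$-function of Wiese, Husemann and Le Doussal \cite{WHL}. There replicas are brought together without crossing, and the consistency of this limit is checked through that order. On the mathematical side, there are bounds on the roughness exponent \cite{DEHP}, which do not address the loop expansion.

This leaves three questions, which we answer here.
\begin{itemize}
\item[(i)] Is there a consistent rule at every order? There is, and it takes two lines (sections \ref{s:rule} and \ref{s:consistent}).
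\item[(ii)] Does the rule describe the ground state? For bare disorder with a cusp it does, to all orders in the disorder strength (Theorem \ref{t:exp}).
\item[(iii)] Is the theory renormalizable? It is, at every loop order (Theorem \ref{t:ren}).
\end{itemize}

Several ingredients are borrowed. Keeping the replicas ordered is the idea of \cite{LD,WHL}. Menon and Srinivasan \cite{MS} described Burgers shocks in $d=0$ by an evolution of operators. The independent increments of the ground state in a Brownian force go back to Carraro and Duchon \cite{CD} and Bertoin \cite{Bertoin} for $d=0$, and were obtained for interfaces by field theory in \cite{BFM}. The induction for renormalizability is Polchinski's \cite{Polchinski}, and we run it in the proper-time representation, as in \cite{KKS}.

\section{Model and observables}\label{s:model}

Let $\Lambda$ be a finite set of sites, and $M$ a symmetric positive definite matrix with $M_{xy}\le0$ for $x\ne y$. The main example is $M=-\nabla^2+m^2$ on a periodic lattice. The propagator $G=M^{-1}$ has nonnegative entries. An interface $u\in\R^\Lambda$ in a well centered at $w\in\R^\Lambda$ has energy
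\begin{equation}\label{H}
\mathcal{H}[u]=\half(u-w)M(u-w)+\lambda\sum_xV_x(u_x)\ .
\end{equation}
The forces $F_x=-V_x'$ are independent, centered, stationary Gaussian processes with covariance $\Delta=-R''$. We suppose that $R$ is even, smooth on $[0,\infty)$, and that
\begin{equation}\label{cusp}
R'(0^+)=0\ ,\qquad \sigma:=R'''(0^+)>0\ .
\end{equation}
This is the form of the FRG fixed points. Examples are $R=(1+|u|)\rme^{-|u|}$ for random bonds, and $\Delta=\rme^{-|u|}$ for random fields.

Let $u(w)$ be the ground state, and $f_x(w)=F_x(u_x(w))$ the pinning force. Then
\begin{equation}\label{stat}
u(w)=w+\lambda Gf(w)\ .
\end{equation}
The function $E(w)=\lambda^{-1}\min\mathcal H$ is locally Lipschitz in $w$ and in $\lambda>0$. With $\partial_x=\partial/\partial w_x$, differentiation of (\ref{H}) gives, almost everywhere,
\begin{equation}\label{HJ}
\partial_xE=-f_x\ ,\qquad \partial_\lambda E=-\half\sum_{xy}G_{xy}\,\partial_xE\,\partial_yE\ .
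\end{equation}
Our observables are the correlations of $f$ for several positions of the well. The most important one, for uniform $w$, is
\begin{equation}\label{Dm}
\Delta_m(w)=\frac1{|\Lambda|}\sum_{xy}\overline{f_x(0)f_y(w)}\ .
\end{equation}
Up to normalization, this is the renormalized force correlator measured in simulations \cite{WL,LD}.

\section{The ordering rule}\label{s:rule}

Introduce noncommuting symbols $V_x^{(j)}$, $j\ge0$, for the derivatives of the potential. For polynomials $P_1,\dots,P_n$ in these symbols, and wells $w_1\le\dots\le w_n$ ordered at every site, define $\langle P_1(w_1)\cdots P_n(w_n)\rangle$ by Wick's theorem with the contraction
\begin{equation}\label{rule}
\big\langle V_x^{(j)}(w)\,V_y^{(k)}(w')\big\rangle=\delta_{xy}\,(-1)^jR^{(j+k)}(w'_x-w_x)\ .
\end{equation}
Here the first factor is the one standing further left in the product, and an argument $0$ always means $0^+$. We reserve brackets for this formal average, and overlines for the true one.

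Exchanging two neighboring factors at the same $w$ changes only their mutual contraction. We may therefore impose
\begin{equation}\label{comm}
\big[V_x^{(j)},V_y^{(k)}\big]=2\delta_{xy}\Theta_{jk}\ ,\qquad
\Theta_{jk}=\half\big[(-1)^j-(-1)^k\big]R^{(j+k)}(0^+)\ .
\end{equation}
For smooth disorder $\Theta=0$. With a cusp, $\Theta_{21}=-\Theta_{12}=\sigma$: force and curvature do not commute. Since $\Theta_{j+1,k}+\Theta_{j,k+1}=0$, the rule $\partial_xV_y^{(j)}=\delta_{xy}V_y^{(j+1)}$ defines a derivation of this algebra. Inside an average it acts as $\partial/\partial w_x$.

We now solve (\ref{HJ}) in the algebra, as a formal series $\hE=\sum_k\hE_k$ with $\hE_k$ of degree $k$ in $G$:
\begin{equation}\label{rec}
\hE_0=\sum_xV_x\ ,\qquad
(k+1)\hE_{k+1}=-\half\sum_{i+j=k}\sum_{xy}G_{xy}\,\partial_x\hE_i\,\partial_y\hE_j\ .
\end{equation}
The parameter $\lambda$ is restored by $G\to\lambda G$. We set $\hat f_x=-\partial_x\hE$ and, for a translation-invariant system and uniform $w\ge0$,
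\begin{equation}\label{Rm}
R_m(w)=\frac1{|\Lambda|}\big\langle\hE(0)\hE(w)\big\rangle^c\ .
\end{equation}
The superscript $c$ keeps the connected pairings.

Equations (\ref{rule}) and (\ref{rec}) are the Feynman rules. Each $\hE_k$ is a sum of trees. The contractions glue the trees into graphs, whose vertices are the contracted pairs and whose lines are $G$. An $L$-loop term of $R_m$ has $L+1$ factors of $R$, $2L$ lines, and $4L$ derivatives.

\section{Why is there no supercusp?}\label{s:consistent}

The recursion (\ref{rec}) switches on the propagator along the ray $\lambda G$. A renormalization group switches it on scale by scale. If the two procedures disagreed, the rule would be useless. They agree for the same reason that no supercusp appears.

Write $\hE_x=\partial_x\hE$, and sum over repeated site indices. For a symmetric matrix $A$, let $\sD_A$ be the derivative with respect to $G$ in the direction $A$, and $N_A(\hE)=-\half A_{xy}\hE_x\hE_y$.

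\begin{proposition}\label{p:cons}
If $R'(0^+)=0$, then to all orders
\[
\mbox{\rm(a)}\ \ [\hE,\hE_x]=0\ ,\qquad
\mbox{\rm(b)}\ \ \sD_A\hE=N_A(\hE)\ \mbox{ for every }A\ ,\qquad
\mbox{\rm(c)}\ \ R_m'(0^+)=0\ .
\]
\end{proposition}

\begin{proof}
(a) Replace $G$ by $\lambda G$, so that $\partial_\lambda\hE=N_G$, and set $c_z=[\hE,\hE_z]$. At $\lambda=0$ we have $c_z=2R'(0^+)=0$. The antisymmetric and symmetric parts of $\partial_yc_z$ are
\begin{equation}\label{cz}
[\hE_y,\hE_z]=\half(\partial_yc_z-\partial_zc_y)\ ,\qquad
[\hE,\hE_{yz}]=\half(\partial_yc_z+\partial_zc_y)\ .
\end{equation}
Now $\partial_\lambda c_z=[N_G,\hE_z]+[\hE,\partial_zN_G]$. After expanding the commutators of products, every term contains $c$ or one of the expressions (\ref{cz}). Thus $c=0$, by induction on the power of $\lambda$.

(b) The derivative $\phi=\partial_s\hE(\lambda G+\lambda sA)|_{s=0}$ is the unique series with $\partial_\lambda\phi=N_G'\phi+N_A$ and $\phi|_{\lambda=0}=0$. The prime denotes linearization in $\hE$. The series $\lambda N_A$ solves the same problem if $N_A'N_G=N_G'N_A$. Put $a_x=A_{xy}\hE_y$ and $b_z=G_{zy}\hE_y$. In terms of anticommutators,
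\[
N_A'N_G-N_G'N_A=\frac14\big\{a_x,\{b_z,\hE_{xz}\}\big\}-\frac14\big\{b_z,\{a_x,\hE_{xz}\}\big\}
=\frac14\big[[a_x,b_z],\hE_{xz}\big]\ .
\]
This vanishes by (a) and (\ref{cz}).

(c) An average at a single $w$ does not depend on $w$. Hence $\langle\hE_x\rangle=0$ and $\langle\hE\hE_x+\hE_x\hE\rangle=0$. With (a) this gives $\langle\hE\hE_x\rangle=0$, and the sum over $x$ is $|\Lambda|R'_m(0^+)$.
\end{proof}

These identities are polynomial in $G$ and $A$, and hold for every finite $\Lambda$. For $\Lambda$ large, non-isomorphic graphs give linearly independent polynomials, as one sees by placing all vertices on distinct sites. After averaging, (b) and (c) therefore hold graph by graph. We may use them in the continuum, and in any dimension.

\section{The expansion of the ground state}\label{s:exp}

So far this is algebra. The link to the model (\ref{H}) is the following.

\begin{theorem}\label{t:exp}
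Let $w_1\le\dots\le w_n$ be uniform wells, and suppose that the matrix $\Delta(w-w')$, indexed by the distinct $w_j$, is invertible. Then for all sites $x_1,\dots,x_n$ and every $K$, as $\lambda\to0$,
\begin{equation}\label{main}
\overline{f_{x_1}(w_1)\cdots f_{x_n}(w_n)}
=\sum_{k<K}\lambda^k\,\big\langle\hat f_{x_1}(w_1)\cdots\hat f_{x_n}(w_n)\big\rangle_k+O(\lambda^K)\ ,
\end{equation}
where $\langle\cdots\rangle_k$ is the term of degree $k$ in $G$. In particular, $-R_m''$ is the asymptotic expansion of $\Delta_m$.
\end{theorem}

Coinciding wells are allowed. The error may depend on $\Lambda$, $M$, $R$ and the $w_j$. The invertibility condition is automatic if $\Delta$ decays at infinity, since its spectral measure then has no atoms.

Why does this need a proof? The ground state moves by shocks of size $\lambda^2$. One would thus expect a boundary layer when two wells are this close. The anomalous terms come precisely from coinciding wells, so such a layer could change them, and the formal rule would not notice.

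The proof shows that there is no layer as long as the wells stay ordered. On small scales the force is a Brownian motion with a smooth weight (appendix \ref{a:reduce}). A Brownian landscape, cut at the ordered ground states, falls into independent pieces, whose moments are exactly polynomial in the distances between the wells (appendix \ref{a:cut}). The true correlations are then polynomial up to negligible errors, and (\ref{HJ}) determines them (appendix \ref{a:end}).

\section{Renormalizability}\label{s:ren}

We now evaluate the graphs in $d=4-\epsilon$ dimensions, with
\begin{equation}\label{Gt}
G_t(q)=\int_{t_0}^t\rmd s\,\rme^{-s(q^2+m^2)}\ .
\end{equation}
Here $t_0$ is the ultraviolet cutoff, and the physical propagator is $G_\infty$. Loop integrals are Gaussian, which defines them for complex $d$. Let
\[
W_n=\big\langle\hE(w_1)\cdots\hE(w_n)\big\rangle^c\ .
\]
By a vertex function we mean a functional derivative of $W_n$, $n\ge2$, taken at uniform ordered wells, with arbitrary momenta on the legs.

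\begin{theorem}\label{t:ren}
Let $m>0$. Express the vertex functions, and $-m\partial_mR_m$ at fixed bare disorder, as formal series in $R_m$. At every order, the coefficients have a limit as $t_0\to0$, and this limit is analytic in $\epsilon$ near $\epsilon=0$. In particular $\tilde R(u)=m^{4\zeta-\epsilon}R_m(um^{-\zeta})$ obeys
\begin{equation}\label{beta}
-m\partial_m\tilde R=(\epsilon-4\zeta)\tilde R+\zeta u\tilde R'+\sum_{L\ge1}\beta_L[\tilde R]\ .
\end{equation}
Each $\beta_L$ is a polynomial of degree $L+1$ in the derivatives of $\tilde R$ at $u$ and at $0^+$, with $4L$ derivatives in total. Its coefficients have no pole at $\epsilon=0$, and its slope at $u=0^+$ vanishes.
\end{theorem}

\begin{proof}
\emph{The flow equation.} By Proposition \ref{p:cons}(b),
\begin{equation}\label{flow}
\partial_tW_n=-\half\sum_{j}\int_{xy}\dot G_t(x-y)\left[
\frac{\delta^2W_{n+1}(\dots,w_j,w_j',\dots)}{\delta w_j(x)\,\delta w_j'(y)}\bigg|_{w_j'=w_j}
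+\sum_{I,I'}\frac{\delta W_{I\cup j}}{\delta w_j(x)}\frac{\delta W_{I'\cup j}}{\delta w_j(y)}\right].
\end{equation}
The sets $I,I'$ partition the indices other than $j$. Both are nonempty, because $W_1$ does not depend on $w$. This is the statistical tilt symmetry. We call the two terms the loop term and the tree term. At $t=t_0$, the only nonzero $W_n$ with $n\ge2$ is $W_2=\int_xR(w_2(x)-w_1(x))$.

At a given order, a vertex function is a polynomial in finitely many $R^{(i)}(w_b-w_a)$, $a<b$, and $R^{(i)}(0^+)$. All estimates below refer to its coefficients. The function $W_n$ starts at order $n-1$.

\emph{Proper times.} We write each vertex function of $W_n$ as
\begin{equation}\label{nu}
\nu_n(t)\big[\rme^{-\Pi(p)-m^2\tau}\big]\ .
\end{equation}
Here $\Pi$ is a nonnegative quadratic form in the external momenta, $\tau\ge0$, and $\nu_n(t)$ is a signed measure in $y=(\Pi,\tau)$. We suppress the labels of the legs. The measures are defined by the following transcription of (\ref{flow}).

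The tree term takes a product of two measures to its image under
\[
(y',y'')\mapsto(\Pi'+\Pi''+tP^2,\ \tau'+\tau''+t)\ ,
\]
where $P$ is the momentum on the new line. In the loop term, two legs get momenta $\pm q$. Writing the quadratic form as $\alpha q^2+2q\cdot b(p)+c(p)$ with $\alpha\ge0$, the integral over $q$ gives
\begin{equation}\label{schur}
\mbox{the weight }\ [4\pi(t+\alpha)]^{-d/2}\quad\mbox{and the map}\quad
y\mapsto\Big(c-\frac{b^2}{t+\alpha},\ \tau+t\Big)\ .
\end{equation}
Both maps are smooth, and homogeneous of degree one in the $y$'s and $t$. Thus $\nu_n(t)$ is independent of $m$, and supported in $|y|\le Ct$, with $C$ depending on the order and the legs. Since (\ref{flow}) determines the $W_n$ order by order, (\ref{nu}) reproduces them.

Let $R_t$ be the total mass of $\nu_2(t)$ without legs. A leg at zero momentum is a derivative with respect to a uniform well. The total mass of $\nu_2(t)$ with legs is therefore, up to sign, a derivative of $R_t$. We choose $\rho=R_{t=1}$ as an intermediate coupling, and expand everything in $\rho$. Note that $\rho=R+O(R^2)$ does not depend on $m$, and that $\rho'(0^+)=0$ by Proposition \ref{p:cons}(c).

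\emph{Power counting.} For a smooth test function $\psi$ put
\[
\|\psi\|_t=\max_{i\le i_0}\ \sup_{|y|\le C_0t}\ t^i|\nabla^i\psi(y)|\ .
\]
We say that a family $\nu(t)$ has dimension $\kappa$ if for each $\eta>0$ there are $i_0,C_0,C$ and $\epsilon_0>0$ with
\begin{equation}\label{dim}
|\nu(t)[\psi]|\le C\,t^{\kappa}(t^\eta+t^{-\eta})\,\|\psi\|_t
\qquad\mbox{for }\ t\ge t_0\ ,\ |\epsilon|<\epsilon_0\ ,
\end{equation}
uniformly in $t_0\in(0,1)$. We claim that at each order in $\rho$, $\nu_n$ has dimension $n-2$.

We use induction, upwards in the order $k$, and at fixed $k$ downwards in $n$. For $n>k+1$ there is nothing to prove. The loop term contains $\nu_{n+1}$, of dimension $n-1$, and (\ref{schur}) lowers the dimension by $2$. The tree term contains lower orders $\nu_{n'}$ and $\nu_{n''}$ with $n'+n''=n+1$, and their dimensions add. In both cases we may have to increase $i_0$ and $C_0$, and to decrease $\epsilon_0$. We conclude that
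\begin{equation}\label{dnu}
\partial_t\nu_n\ \mbox{ has dimension }\ n-3\ .
\end{equation}
For $n\ge3$ we integrate from $t_0$, where $\nu_n=0$. As $\|\psi\|_s\le\|\psi\|_t$ for $s\le t$, this proves the claim.

For $n=2$ we treat $\psi(0)$ and $\psi-\psi(0)$ separately. The first part involves only the total mass. By (\ref{dnu}), $R_t=\rho+\int_1^t\rmd s\,\partial_sR_s$ has dimension $0$, and so have its derivatives. The second part vanishes at $t_0$, where $\nu_2$ is concentrated at $y=0$. For $s\le t$,
\[
\|\psi-\psi(0)\|_s\le C\,\frac st\,\|\psi\|_t\ .
\]
The extra factor $s/t$ makes the integral from $t_0$ converge, and it again has dimension $0$. This closes the induction.

All integrals just used are dominated uniformly in $t_0$ and $\epsilon$. The same induction thus shows that the limit $t_0\to0$ exists and is analytic in $\epsilon$.

\emph{The mass scheme.} Both maps above add $t$ to $\tau$. On the test function of (\ref{nu}), $\partial_t\nu_n$ is therefore bounded at large $t$ by $\rme^{-m^2t}$ times a power of $t$. The same holds after differentiating in $m$. Hence the limit $t\to\infty$ exists, uniformly in $t_0$.

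So $R_m=\rho+O(\rho^2)$, $\partial_mR_m$ and all vertex functions are series in $\rho$ with finite analytic coefficients. Inverting the first series and inserting it into the others proves the first assertion, since fixing $\rho$ is the same as fixing $R$. In the result $\rho$ no longer appears. By dimensional analysis its $L$-loop coefficients are $m^{-L\epsilon}$ times functions of $m^2t_0$, and $t_0\to0$ gives (\ref{beta}). The number of derivatives is preserved by these substitutions. The slope at $0^+$ vanishes because $R_m'(0^+)=0$ for all $m$.
\end{proof}

\section{The anomalous terms}\label{s:anom}

To calculate, it is best to represent an element of the algebra by its fully symmetrized form, an ordinary polynomial in the $V_x^{(j)}$. The product then becomes the Moyal product
\begin{equation}\label{moyal}
P\star P'=P\,\exp\Big(\sum_{xjk}\overleftarrow{\frac{\partial}{\partial V_x^{(j)}}}\,\Theta_{jk}\,\overrightarrow{\frac{\partial}{\partial V_x^{(k)}}}\Big)P'\ .
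\end{equation}
The remaining contractions inside one factor contain only the even derivatives of $R$ at zero. Since $G$ is symmetric, the odd powers of $\Theta$ cancel in (\ref{rec}), and
\begin{equation}
\hE=\Ec+E^{(2)}+E^{(4)}+\dots\ ,
\end{equation}
with $E^{(j)}$ of degree $j$ in $\Theta$. The first term is the usual tree expansion around the formal solution of $u=w-GV'(u)$. It gives the normal terms, those of the theory with analytic $R$. The next one can be summed.

\begin{proposition}\label{p:sun}
Let $U$ be the diagonal matrix $V_x''(u_x)$, evaluated on this formal solution, and $\cG=(M+U)^{-1}$. Then
\begin{equation}\label{sunset}
E^{(2)}=\frac{\sigma^2}6\sum_{xy}(\cG_{xy})^3\ .
\end{equation}
\end{proposition}

\begin{proof}
Let $\{\cdot,\cdot\}_2$ be the term of second order in (\ref{moyal}). Proposition \ref{p:cons}(b) gives
\begin{equation}\label{E2}
\big(\sD_A+A_{xy}\Ec_x\partial_y\big)E^{(2)}=-\half A_{xy}\{\Ec_x,\Ec_y\}_2\ .
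\end{equation}
As $\Ec_x=V_x'(u_x)$ and $w=u+GV'(u)$, the operator on the left is $\sD_A$ at fixed $u$.

On the right we need the second variation of $\Ec_x=[M(w-u)]_x$ under $V\to V+\delta V$. The relation $\Theta_{j+1,k}+\Theta_{j,k+1}=0$ says that $\Theta$ is invariant under translations. We may thus use as coordinates the derivatives of $\delta V$ at the unperturbed $u$. Solving the stationarity equation to second order, the quadratic part of the variation is
\[
-\sum_a(M\cG)_{xa}\Big[\delta V_a''\,(\cG\,\delta V')_a-\half V_a'''\,(\cG\,\delta V')_a^2\Big]\ .
\]
Now $\Theta$ pairs $\delta V'$ with $\delta V''$. The second term in the bracket does not contribute, since it needs a partner with two factors $\delta V''$. The first gives
\[
\{\Ec_x,\Ec_y\}_2=-\sigma^2\sum_{ab}(M\cG)_{xa}(M\cG)_{yb}\,(\cG_{ab})^2\ .
\]
At fixed $u$ we have $\sD_A\cG=\cG MAM\cG$. The right side of (\ref{E2}) is therefore $\half\sigma^2\sum_{ab}(\cG_{ab})^2\sD_A\cG_{ab}$. Integrating from $G=0$ proves the claim.
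\end{proof}

At any loop order, the terms of $R_m$ with exactly two odd derivatives at the cusp are thus
\begin{equation}\label{an}
\delta R^{\rm an}(w)=\frac{\sigma^2}{3|\Lambda|}\sum_{xy}\big\langle(\cG_{xy})^3(0)\ \Ec(w)\big\rangle^c\ .
\end{equation}
We have used that the two orders of $E^{(2)}$ and $\Ec$ contribute equally, because the contractions between them carry an even total number of derivatives. In particular, $R'''(0^+)R^{(5)}(0^+)$ never occurs without further odd derivatives at $0^+$. Terms with four factors of $\Theta$ need at least five factors of $R$, and start at four loops.

\section{Results at 2- and 3-loop order}\label{s:loops}

Let us compare with what is known. We drop constants independent of $w$. With $x$ fixed and all other sites summed, define
\begin{gather*}
I_1=\sum G_{xy}^2\ ,\qquad I_A=\sum G_{xy}^2G_{xa}G_{ay}\ ,\qquad I_m=\sum G_{xy}^2G_{xa}G_{ab}^2G_{by}\ ,\\
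I_l=\sum G_{xa}^2G_{xy}G_{ay}G_{ab}G_{by}\ ,\qquad I_i=\sum G_{xy}G_{xa}G_{xb}G_{ya}G_{yb}G_{ab}\ .
\end{gather*}
With $g_k=G(UG)^k$, and all products taken entry by entry,
\begin{equation}\label{G3}
\cG^3=G^3-3G^2g_1+3G^2g_2+3Gg_1^2-3G^2g_3-6Gg_1g_2-g_1^3+O(U^4)\ .
\end{equation}
Put $\varphi=GV'$. Then
\begin{align*}
\Ec&=\sum_x\Big(V-\half V'\varphi+\half V''\varphi^2+\dots\Big)_x\ ,\\
U&=V''-V'''\varphi+\half V''''\varphi^2+V'''\,G(V''\varphi)+\dots\ .
\end{align*}
Through order $R^2$, Wick's theorem gives
\begin{align*}
\langle U_a\,\Ec\rangle^c&=R''+I_1\big[(R''-R''(0))R''''-R''''(0^+)R''\big]\ ,\\
\langle U_aU_b\,\Ec\rangle^c&=-G_{ab}R'''^2+2G_{aa}R''''(0^+)R''\ ,\\
\langle U_aU_bU_c\,\Ec\rangle^c&=(\delta_{ab}+\delta_{bc}+\delta_{ac})R''''(0^+)R''\ .
\end{align*}
Insert these into (\ref{an}) and (\ref{G3}). The tadpoles $G_{aa}$ cancel, and we find
\begin{align}
\delta^{(2)}R^{\rm an}&=-\sigma^2I_AR''\ ,\label{an2}\\
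\delta^{(3)}R^{\rm an}&=-\sigma^2\Big[I_1I_A\big(R''-R''(0)\big)R''''+(I_m+I_i)R'''^2+(I_m+4I_l)R''''(0^+)R''\Big]\ .\label{an3}
\end{align}

Write $D=R''-R''(0)$. Adding (\ref{an2}) to the normal terms \cite{LWC} yields
\[
R_m=R+\half I_1D^2+I_AD\,(R'''^2-\sigma^2)+\half I_1^2D^2R''''+O(R^4)\ .
\]
The 2-loop part of the $\beta$-function is therefore $\epsilon(2I_A-I_1^2)\,D\,(R'''^2-\sigma^2)$. As usual we absorb $\epsilon I_1$ into $R$. The standard value $I_A=(\epsilon I_1)^2\big[\frac1{2\epsilon^2}+\frac1{4\epsilon}+O(1)\big]$ then gives (\ref{2loop}). By Theorem \ref{t:exp}, its anomalous coefficient is a consequence of the model (\ref{H}), with no prescription added.

At three loops, the normal terms contain $\half(I_m+I_i)R'''^4$ and $(I_m+4I_l)DR'''^2R''''$. Equation (\ref{an3}) completes them to
\[
R'''^4-2\sigma^2R'''^2\qquad\mbox{and}\qquad DR'''^2R''''-\sigma^2R''''(0^+)R''\ .
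\]
These are the two 3-loop combinations with anomalous terms in Eq.~(8) of \cite{WHL}.

\section{Fixed points}\label{s:fp}

Two all-order properties anticipated in \cite{LWC} now follow.

\emph{Random-periodic disorder.} Let $R=\mbox{const}+b\,u^2(1-u)^2$ on $[0,1]$. An $L$-loop term has $L+1$ factors and $4L$ derivatives, so it is a polynomial of degree at most four. It contains an even number of odd derivatives at $0^+$, and hence also at $u$. It is thus symmetric under $u\to1-u$. By Proposition \ref{p:cons}(c), the sum of the $L$-loop terms has zero slope at $0^+$, and is again of the form $\mbox{const}+b'u^2(1-u)^2$. With $\zeta=0$, the flow closes on one coupling,
\[
-m\partial_mb=\epsilon b+72b^2+O(b^3)\ ,
\]
in the normalization of (\ref{2loop}). By Theorem \ref{t:ren} all coefficients are regular in $\epsilon$. The fixed point $b^*=-\epsilon/72+\dots$ therefore exists to all orders in $\epsilon$, and its shape is never corrected.

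\emph{Random-field disorder.} Suppose that $R'$ tends to a nonzero constant at infinity, and all higher derivatives to zero. The undifferentiated $V$ occurs only in $\hE_0$, so $R_m-R$ is at each order a polynomial in derivatives of $R$. Its slope vanishes at infinity. Hence $\tilde R'(\infty)\propto m^{3\zeta-\epsilon}$, and a fixed point in this class has $\zeta=\epsilon/3$ to all orders.

\section{Problems not treated, and perspectives}\label{s:persp}

Let us be clear about the limits of these results. Theorem \ref{t:exp} concerns a fixed finite lattice, and a bare disorder which already has a cusp. Theorem \ref{t:ren} concerns the coefficients of the resulting series. We have not bounded the remainder uniformly in the volume or as $m\to0$, nor followed a smooth disorder through the Larkin length. Nothing is said about summing the $\epsilon$-expansion.

The 4-loop exponents now require no new prescription, but we have not evaluated them. At depinning the interface is also monotone in $w$, and it is natural to look for a similar rule there. For displacements with several components the wells cannot be ordered, and another idea is needed.

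\appendix

\section{Reduction to a weighted Brownian force}\label{a:reduce}

The three appendices prove Theorem \ref{t:exp}. Constants may depend on $\Lambda,M,R$ and the given wells, but not on $\lambda$ or on the small parameter $r$ below. The symbol $O(r^\infty)$ means $O(r^K)$ for every $K$.

Take one copy of $\Lambda$ for each distinct well, and in the copy belonging to $w$ shift the argument of $F$ by $w$. Call the union again $\Lambda$, with $M$ block diagonal. We now have to compute correlations at $w=0$, for Gaussian forces with
\[
\overline{F_x(s)F_y(t)}=C_{xy}(t-s)\ .
\]
Near zero, $C_{xy}$ is smooth for $x\ne y$, and $C_{xx}=\Delta$. The matrix $C(0)$ is positive definite by hypothesis. The rule (\ref{rule}) carries over, with the smooth contraction $C_{xy}$ between different copies.

We need one a priori bound. Let
\[
\Omega=|F(0)|+\sup_{s\ne t}\frac{|F(s)-F(t)|}{|s-t|^{1/4}(1+|s|+|t|)^{1/2}}\ .
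\]
By Kolmogorov's criterion, $\Omega$ has all moments for any centered Gaussian process whose increments have variance at most $C|s-t|$. If $|w|,\lambda\le r\le1$, then (\ref{stat}) gives $|u|\le Cr(1+\Omega)(1+|u|)^{3/4}$. Consequently
\begin{equation}\label{apriori}
|u|\le Cr(1+\Omega)^4\ ,\qquad |f|\le C(1+\Omega)^4\ ,\qquad \mathrm{osc}\,F\le Cr^{1/4}(1+\Omega)^4\ ,
\end{equation}
where the oscillation is taken over the interval allowed by the first bound.

Let $\mu$ be the $\sigma$-finite law of $F_x=a_x+B_x$. Here $a\in\R^\Lambda$ is distributed according to Lebesgue measure, and the $B_x$ are independent two-sided Brownian motions of variance $2\sigma|s|$. Call a kernel $k_{xy}(s,t)$ \emph{admissible} if it has compact support, is smooth for $x\ne y$, and for $x=y$ is smooth on each of the half-planes $s\le t$ and $s\ge t$, up to the boundary.

\begin{lemma}\label{l:weight}
There is a centered Gaussian process $\tilde F$, equal to $F$ near $0$, whose law is $\rme^{-\cA}\mu$, where
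\begin{equation}\label{action}
\cA(F)=\mathrm{const}+\sum_x\int\kappa_x(s)F_x(s)^2\,\rmd s+\sum_{xy}\iint k_{xy}(s,t)F_x(s)F_y(t)\,\rmd s\,\rmd t\ .
\end{equation}
The $\kappa_x$ are smooth with compact support, and $k$ is admissible.
\end{lemma}

\begin{proof}
Fix a small $\ell$. Choose smooth $\chi,\bar\chi$ with $\chi^2+\bar\chi^2=1$, such that $\chi$ is supported in $[-\ell,\ell]$ and equals $1$ on $[-\ell/2,\ell/2]$. With $B$ independent of $F$, set
\[
\tilde F(0)=F(0)\ ,\qquad\tilde F'=\chi F'+\bar\chi B'\ .
\]
The covariance of $F'$ is $-C''$, whose singular part is $2\sigma\delta_{xy}\delta(s-t)$. Thus $\tilde F'$ has covariance $2\sigma(1+h)$, where $h$ is symmetric, continuous and admissible, with norm $O(\ell)$.

Write $(1+h)^{-1}=1-\tilde h$. We claim that $\tilde h$ is also continuous and admissible. Splitting integrals at the diagonal shows that admissible kernels are closed under composition. It also shows that they map the Sobolev space $H^j$ to $H^{j+1}$ for $j\ge0$. In
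\[
(1+h)^{-1}=\sum_{j<2n}(-h)^j+h^n(1+h)^{-1}h^n\ ,
\]
the last term therefore maps $H^{-n}$ to $H^n$, and has a kernel of class $C^{n-1}$. Since $n$ is arbitrary, the claim follows.

The density of $\tilde F'$ with respect to $B'$ is a constant times $\exp\big(\frac1{4\sigma}\iint\tilde h\,\rmd F\,\rmd F\big)$, with a double Wiener integral \cite{Shepp}. The distribution $\partial_s\partial_t\tilde h$ is an admissible kernel plus a smooth multiple of $\delta_{xy}\delta(s-t)$. Two integrations by parts thus bring the exponent to the form (\ref{action}).

It remains to treat the level of $\tilde F$. Let $\xi=\int\phi\tilde F$, where $\phi\ge0$ is smooth, has integral $1$, and is supported in $[-\ell/2,\ell/2]$. Under $\mu$, this variable has Lebesgue law and is independent of the increments. For $\tilde F$, the covariance of $\xi$ with $\tilde F'(t)$ is smooth in $t$, supported in $[-\ell,\ell]$, and bounded uniformly in $\ell$. Given $\tilde F'$, the variable $\xi$ is therefore Gaussian with covariance $C(0)+O(\ell)>0$. Its conditional mean is $\int b\tilde F'=-\int b'\tilde F$, with $b$ smooth of compact support. The conditional density adds a smooth kernel to (\ref{action}).
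\end{proof}

By (\ref{apriori}), the ground states at $w=0$ for $F$ and for $\tilde F$ lie in $[-\ell/2,\ell/2]^\Lambda$ with probability $1-O(\lambda^\infty)$. They then coincide, since the one for $\tilde F$ is almost surely unique (see below). All moments of $f$ are bounded. We may thus replace $F$ by $\tilde F$ in (\ref{main}), and do so from now on.

\section{Cutting a Brownian landscape}\label{a:cut}

In this appendix $F$ has law $\mu$. For fixed $w$, the minimum of $\mathcal H$ is a concave function of $a$, up to an affine term. It is differentiable for almost every $a$, and there the minimizer is unique.

Since $M_{xy}\le0$ for $x\ne y$, the energy is submodular:
\begin{equation}\label{submod}
\mathcal H[u\vee v]+\mathcal H[u\wedge v]\le\mathcal H[u]+\mathcal H[v]\ .
\end{equation}
This has two consequences. First, $u$ is a global minimizer as soon as it minimizes among all $v\ge u$ and among all $v\le u$. Second, the well enters only through the linear term $-u\cdot Mw$, so $u(w)$ increases with $Mw$.

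Let $Mw_1\le\dots\le Mw_n$, and put $u_j=u(w_j)$ and $\delta_j=M(w_{j+1}-w_j)$. We cut $F_x$ at the points $u_{1,x}\le\dots\le u_{n,x}$, and keep only increments. This gives two infinite pieces
\[
\gamma^-_x(s)=F_x(u_{1,x}-s)-F_x(u_{1,x})\ ,\qquad\gamma^+_x(s)=F_x(u_{n,x}+s)-F_x(u_{n,x})\ ,\qquad s\ge0\ ,
\]
and $n-1$ finite pieces $\gamma_j$ in between. A finite piece $\gamma$ is a family of paths $\gamma_x$ on intervals $[0,S_x]$, starting from $0$. We write $\gamma\oplus\gamma'$ for concatenation, and $\|\gamma\|=|S|+\sup|\gamma|$. The landscape is recovered from the pieces and $f=f(w_1)$, since $u_1=w_1+\lambda Gf$.

\begin{lemma}\label{l:cut}
There are a constant $c>0$ and probability laws $Q^\pm$ and $Q_\delta$, depending on $\lambda$, such that under $\mu$ the variables $(f,\gamma^-,\gamma_1,\dots,\gamma_{n-1},\gamma^+)$ have law
\begin{equation}\label{product}
c\,\rmd f\otimes Q^-\otimes Q_{\delta_1}\otimes\dots\otimes Q_{\delta_{n-1}}\otimes Q^+\ .
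\end{equation}
Concatenating independent pieces of laws $Q_\delta$ and $Q_{\delta'}$ gives $Q_{\delta+\delta'}$. For $|G\delta|,\lambda\le r\le1$ and every $p$,
\begin{equation}\label{Qmom}
\int\|\gamma\|^p\,Q_\delta(\rmd\gamma)\le C_p\,r^{p/4}\ .
\end{equation}
\end{lemma}

\begin{proof}
Consider first $n=1$. Replace $B_x(s)$ by $B^\eta_x(s)=\sqrt{2\sigma\eta}\,\big[N_x(s/\eta)-s/\eta\big]$, with independent two-sided Poisson processes $N_x$. A jump of $F$ is then a concave kink of $\mathcal H$. A minimizer avoids the kinks, and satisfies
\[
a=\lambda^{-1}M(u-w)-B^\eta(u)\ .
\]
Off the kinks, this map from $u$ to $a$ has the constant Jacobian $\det\big(\lambda^{-1}M+\sqrt{2\sigma/\eta}\big)$. We can thus change variables from $a$ to $u$, if we insert the condition that $u$ is the global minimizer. At a stationary point, and for $v\ge0$,
\[
\mathcal H[u\pm v]-\mathcal H[u]=\half vMv\mp\lambda\sum_x\int_0^{v_x}\gamma^\pm_x(s)\,\rmd s\ .
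\]
By (\ref{submod}), the condition is the intersection of one event for $\gamma^+$ and one for $\gamma^-$. Neither involves $u$ or $w$. For a deterministic $u$, the paths $\gamma^\pm$ are independent, with laws that do not depend on $u$. As $\rmd u$ is proportional to $\rmd f$, this proves (\ref{product}) for the approximating force.

Now let $\eta\to0$. By Donsker's theorem we may couple the processes so that $B^\eta\to B$ locally uniformly, and $\sup_s|B^\eta(s)|/(1+|s|^{3/4})$ is tight. Since the limiting minimizer is unique, $(f,\gamma^-,\gamma^+)$ converges in probability, for almost every $a$. If $f$ stays in a bounded set, so does $u$, and $|a|\le C+\sup_{|s|\le C}|B^\eta(s)|$. The right side has uniformly bounded moments. The laws thus converge against bounded continuous functions with compact support in $f$. A limit of such product measures is again of the form $c\,\rmd f\otimes Q^-\otimes Q^+$.

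For general $n$, monotonicity shows that $u_{j+1}-u_j$ is the minimizer, over $v\ge0$, of
\[
\half vMv-\delta_j\cdot v-\lambda\sum_x\int_0^{v_x}\big[F_x(u_{j,x}+s)-F_x(u_{j,x})\big]\,\rmd s\ .
\]
Hence all pieces to the right of $u_j$ are functions of the increments to the right of $u_j$, and of the $\delta$'s. The mirror formula gives the same on the left. The difference $f(w_j)-f$ is a function of the pieces, so replacing $f$ by $f(w_j)$ preserves Lebesgue measure. The case $n=1$, applied at $w_j$, now shows that the pieces to the left of $u_j$ are independent of those to the right. This holds for each $j$, and gives (\ref{product}). The concatenation property follows by omitting a cut.

To prove (\ref{Qmom}), take $w_1=0$ and a large fixed $K_0$. By (\ref{product}), a $Q_\delta$-average is a $\mu$-average conditioned on $|f|\le K_0$. By (\ref{apriori}), applied for $|a|\le1$, this event has $\mu$-measure bounded below, uniformly in $\lambda\le1$. On it, $|a|\le K_0+\sup_{|s|\le C}|B(s)|$. The conditioned moments of $\Omega$ are therefore bounded, and (\ref{apriori}) gives (\ref{Qmom}).
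\end{proof}

Let $\cP$ be the algebra of functions of a finite piece generated by
\[
S_x\ ,\qquad\gamma_x(S_x)\ ,\qquad\int_0^{S_x}s^j\gamma_x(s)^k\,\rmd s\ ,\qquad
\iint_{0<s<t<S_x}s^jt^{j'}\gamma_x(s)^k\gamma_x(t)^{k'}\,\rmd s\,\rmd t\ .
\]
We grade it by dilating lengths and values together. All generators have positive degree. Splitting the integrals at the junction, as in Chen's identity \cite{Chen}, we get for homogeneous $\phi\in\cP$
\begin{equation}\label{chen}
\phi(\gamma\oplus\gamma')=\phi(\gamma)+\sum_i\phi_i(\gamma)\,\phi_i'(\gamma')\ ,
\end{equation}
a finite sum with $\phi_i,\phi_i'\in\cP$ and $\deg\phi_i<\deg\phi$.

\begin{lemma}\label{l:poly}
For $\phi\in\cP$, the average $\int\phi\,\rmd Q_\delta$ is a polynomial in $\delta\ge0$, of degree at most $\deg\phi$.
\end{lemma}

\begin{proof}
Consider $T_\delta\phi(\gamma)=\int\phi(\gamma\oplus\gamma')\,Q_\delta(\rmd\gamma')$ on the finite-dimensional space of elements of degree at most $k$. By (\ref{chen}), $T_\delta-1$ lowers the degree. Moreover $T_\delta T_{\delta'}=T_{\delta+\delta'}$. The nilpotent operator $\ln T_\delta$ is thus additive in $\delta$. It is bounded near $\delta=0$ by (\ref{Qmom}), hence linear in $\delta$. Its exponential is a polynomial of degree at most $k$. Evaluate $T_\delta\phi$ on the empty piece.
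\end{proof}

\section{Absence of a boundary layer, and end of the proof}\label{a:end}

We return to the probability law $\rme^{-\cA}\mu$. Let $Z_n(w_1,\dots,w_n;\lambda)$ be the tensor with components $\overline{f_{x_1}(w_1)\cdots f_{x_n}(w_n)}$. The wells are now arbitrary vectors in $r\,\cC_n$, where
\[
\cC_n=\big\{|w_j|\le1\ ,\ \ Mw_1\le\dots\le Mw_n\big\}\ .
\]
This is a convex set with nonempty interior. On it $w_1\le\dots\le w_n$, since $G$ has nonnegative entries.

\begin{lemma}\label{l:smooth}
For all $n$ and $K$ there are $J$ and $C$ with the following property. For small $r$ and $0<\lambda\le r$, the function $Z_n$ is within $Cr^K$ of a polynomial of degree at most $J$, uniformly on $r\,\cC_n$.
\end{lemma}

\begin{proof}
Remove the finite pieces from $F$, and glue $\gamma^-$ to $\gamma^+$ at height $f$ and position $u^0=\lambda Gf$. Call the result $F^0$. By Lemma \ref{l:cut}, under $\mu$ this landscape again has law $\mu$, its ground state at $w=0$ is $u^0$, and it is independent of the $\gamma_j$. Therefore
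\begin{equation}\label{Zn}
Z_n=\int(\rme^{-\cA}\mu)(\rmd F^0)\prod_{j<n}Q_{\delta_j}(\rmd\gamma_j)\ \ \rme^{\cA(F^0)-\cA(F)}\prod_jf_{x_j}(w_j)\ .
\end{equation}
Each $f(w_j)$ is $f$ plus the end values of the preceding pieces.

Let $\gamma=\gamma_1\oplus\dots\oplus\gamma_{n-1}$, with lengths $S$ and end values $\Gamma$. Site by site,
\[
F(s)=\begin{cases}
F^0(s-w_1)\ ,&s\le u^0+w_1\ ,\\
f+\gamma(s-u^0-w_1)\ ,&u^0+w_1\le s\le u^0+w_1+S\ ,\\
F^0(s-w_1-S)+\Gamma\ ,&s\ge u^0+w_1+S\ .
\end{cases}
\]
Split each integral in $\cA(F)$ into these three ranges, and change variables so that the shifts appear in the kernels. In the middle range, measure $s$ from $u^0+w_1$. Then Taylor expand the kernels in $w_1$, $S$ and the middle variables.

This is legitimate although $k_{xx}$ is not smooth across the diagonal. If its two arguments lie in different ranges, they keep their order. If they lie in the same outer range, they are shifted by the same amount. If both lie in the middle, we treat the two triangles separately.

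Put
\[
\vartheta=|w_1|+\sum_j\|\gamma_j\|\ ,\qquad X=1+|f|+\sup_{|s|\le\ell+1}|F^0(s)|\ .
\]
For $\vartheta\le1$ and any $K'$, we obtain a finite sum
\begin{equation}\label{taylor}
\cA(F)-\cA(F^0)=\sum_\alpha c_\alpha(F^0)\,\phi_\alpha(w_1,\gamma)+O\big(X^2\vartheta^{K'}\big)\ .
\end{equation}
Here $|c_\alpha|\le CX^2$. Each $\phi_\alpha$ is a nonconstant monomial in $w_1$ and the generators of $\cP$, so $|\phi_\alpha|\le C\vartheta$.

Call a configuration good if $\vartheta\le r^{1/8}$ and $X\le r^{-1/32}$. The complement has probability $O(r^\infty)$ under the true law, by (\ref{apriori}). It also has probability $O(r^\infty)$ under the product law in (\ref{Zn}), by (\ref{apriori}) and (\ref{Qmom}). On good configurations $X^2\vartheta\le r^{1/16}$.

We may thus restrict (\ref{Zn}) to good configurations, insert (\ref{taylor}), and expand the exponential to a finite order, with an error $O(r^K)$. We then remove the restriction, using the moment bounds. By (\ref{chen}), what remains is a finite sum of terms
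\[
(\mbox{an average over }F^0)\times(\mbox{a monomial in }w_1)\times\prod_j\int\phi_j\,\rmd Q_{\delta_j}\ ,\qquad\phi_j\in\cP\ .
\]
The first factor does not depend on the wells. The rest is a polynomial in the wells by Lemma \ref{l:poly}, of degree bounded in terms of $n$ and $K$.
\end{proof}

We can now finish the proof of Theorem \ref{t:exp}. By (\ref{HJ}), $\partial_\lambda f_x=\half\partial_x(fGf)$ in the sense of distributions. The integral of $f$ against a test function of $w$ is thus locally Lipschitz in $\lambda>0$, and we may apply the product rule. Averaging gives, again as distributions,
\begin{equation}\label{hier}
\partial_\lambda Z_n=\cL Z_{n+1}\ ,
\end{equation}
where
\[
(\cL Z_{n+1})_{x_1\dots x_n}=\half\sum_j\sum_{yz}G_{yz}\,\frac{\partial}{\partial w_{j,x_j}}
\Big[(Z_{n+1})_{x_1\dots x_{j-1}\,yz\,x_{j+1}\dots x_n}(w_1,\dots,w_j,w_j,\dots,w_n)\Big]\ .
\]
Doubling a well maps $\cC_n$ into $\cC_{n+1}$, so the hierarchy closes on ordered wells. At $\lambda=0$ we have $f(w)=F(w)$, and $Z_n$ is the Wick sum of (\ref{rule}). For small $r$ it is smooth on $r\,\cC_n$, up to the boundary. By (\ref{rec}), the formal correlations of $\hat f$ obey the same hierarchy with the same initial values. Their term of order $k$ at the origin is therefore
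\begin{equation}\label{coef}
\frac{\lambda^k}{k!}\,(\cL^kZ_{n+k})(0;0)\ .
\end{equation}

Fix $K$, and take $J\ge K$ large enough for Lemma \ref{l:smooth} to apply to $Z_n,\dots,Z_{n+K}$. Let $p_n(\lambda)$ be the $L^2(\cC_n)$ projection of $v\mapsto Z_n(rv;\lambda)$ onto polynomials of degree at most $J$. Let $p_n(0)$ be the Taylor polynomial of that degree at $\lambda=0$. These polynomials are bounded, and approximate $Z_n(rv;\lambda)$ uniformly to order $r^K$.

Integrate (\ref{hier}) in $\lambda$, and test it against smooth functions of $v$ with compact support in the interior of $\cC_n$. For $\lambda\le r$ this gives
\begin{equation}\label{iter}
p_n(\lambda)=p_n(0)+\frac1r\int_0^\lambda\cL p_{n+1}(\lambda')\,\rmd\lambda'+O(r^K)\ ,
\end{equation}
with $\cL$ now acting on $v$. All terms are polynomials of bounded degree, and finitely many test functions determine their coefficients. Hence (\ref{iter}) holds coefficient by coefficient, and likewise for $n+1,\dots,n+K-1$.

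On these polynomials $\cL$ is a bounded operator, which lowers the degree by one. Choose $r=\sqrt\lambda$, and iterate (\ref{iter}) $K$ times. Each iteration gains a factor $\lambda/r=r$. At $v=0$ we obtain
\[
Z_n(0;\lambda)=\sum_{k<K}\frac{\lambda^k}{k!}\,(\cL^kZ_{n+k})(0;0)+O(\lambda^{K/2})\ .
\]
Using this with $2K$ in place of $K$, and comparing with (\ref{coef}), proves (\ref{main}).\hfill$\Box$

\end{document}
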